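\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{quest_intro}[thm_intro]{Question}
\theoremstyle{definition}
\newtheorem{defn_intro}[thm_intro]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\mathrm{sum}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The lower product bound for the simplicial volume of fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which every fiber bundle $F\to E\to B$ of closed oriented manifolds satisfies $\|E\|\geq\|F\|\cdot\|B\|$. The inequality holds if $\dim F\leq 2$ or $\dim B\leq 3$. In all other dimensions there are bundles with $\|F\|>0$, $\|B\|>0$ and $\|E\|=0$. We also prove the inequality over every hyperbolic base, and we show that a finitely presented group is amenable if and only if the inequality holds whenever the monodromy group is one of its quotients. Our main tool is a family of bounded cocycles obtained by weighting a volume cocycle along the sheets of a covering.
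\end{abstract}
\maketitle

Simplicial volume is multiplicative up to dimensional constants. Gromov~\cite{Gromov} proved that closed oriented manifolds $F$ and $B$ of dimensions $p$ and $q$ satisfy
$$
\|F\|\cdot\|B\|\ \leq\ \|F\times B\|\ \leq\ \binom{p+q}{p}\,\|F\|\cdot\|B\|\ .
$$
Much less is known when the product is replaced by the total space $E$ of a bundle. The upper bound already fails for hyperbolic $3$-manifolds that fiber over the circle, and recent work has focused on conditions that force $\|E\|$ to vanish (see e.g.~\cite{BN,LM,KR}). The lower bound has seemed more robust. Hoster and Kotschick~\cite{HK} proved that
\begin{equation}\label{main:eq}
\|E\|\ \geq\ \|F\|\cdot\|B\|
\end{equation}
holds if the fiber is a surface, hence whenever $\dim E\leq 4$, and Bucher~\cite{Bucher} sharpened their estimate for surface bundles. As far as we know, the question whether~\eqref{main:eq} holds for all bundles has remained open since~\cite{HK}. So has the weaker question whether $\|E\|$ is positive as soon as $\|F\|$ and $\|B\|$ are.

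We answer both questions in the negative, and we find the exact range of dimensions in which~\eqref{main:eq} is true. Our method comes from the combinatorial volume forms of Franceschini, Frigerio, Pozzetti and Sisto~\cite{FFPS}.

\subsection*{Simplicial volume and bundles}
The $\ell^1$-norm on real singular chains induces a seminorm $\|\cdot\|_1$ on homology, and the \emph{simplicial volume} $\|M\|$ of a closed oriented manifold is the seminorm of its fundamental class.

Unless otherwise stated, manifolds are smooth, closed, connected, oriented and of positive dimension. A \emph{bundle} is a smooth fiber bundle $\pi\colon E\to B$ with fiber $F$, where $F$, $E$ and $B$ are such manifolds. Its fibers can then be oriented coherently. We always write $p=\dim F$, $q=\dim B$ and $P=\pi_1(B)$. The \emph{monodromy group} of the bundle is the image of $P$ in $\Out(\pi_1(F))$.

\subsection*{Main results}

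\begin{thm_intro}\label{dim:thm}
Let $p$ and $q$ be positive integers.
\begin{enumerate}
\item If $p\leq 2$ or $q\leq 3$, then every bundle with fiber of dimension $p$ and base of dimension $q$ satisfies~\eqref{main:eq}.
\item If $p\geq 3$ and $q\geq 4$, then there is a bundle with fiber of dimension $p$ and base of dimension $q$ such that
$$\|F\|>0\, ,\qquad \|B\|>0\, ,\qquad \|E\|=0\ .$$
\end{enumerate}
\end{thm_intro}

The case $p\leq 2$ is the theorem of Hoster and Kotschick. It follows that~\eqref{main:eq} holds for all total spaces of dimension at most $6$, and that in each dimension from $7$ on no positive constant can repair it. For $p=3$ one may take $F=M\#(S^1\times S^2)$, where $M$ is any $3$-manifold with $\|M\|>0$.

The next two results show which bases and which monodromy groups are safe. The first places no restriction on the fiber.

\begin{thm_intro}\label{base:thm}
If $B$ is a real hyperbolic manifold, or if $\dim B\leq 3$, then every bundle over $B$ satisfies~\eqref{main:eq}. If $B$ is aspherical, $\dim B\geq 2$ and $\pi_1(B)$ is Gromov hyperbolic, then there is $C>0$, depending only on $B$, such that $\|E\|\geq C\,\|F\|$ for every bundle over $B$.
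\end{thm_intro}

\begin{thm_intro}\label{amenable:thm}
Let $Q$ be a finitely presented group.
\begin{enumerate}
\item If $Q$ is amenable, then~\eqref{main:eq} holds for every bundle whose monodromy group is a quotient of $Q$.
\item If $Q$ is not amenable, then for every $q\geq 4$ there is a bundle with $\dim F=4$ and $\dim B=q$ whose monodromy group is a quotient of $Q$, and such that $\|F\|>0$, $\|B\|>0$ and $\|E\|=0$.
\end{enumerate}
\end{thm_intro}

\subsection*{Weighted volume forms}
The volume forms of~\cite{FFPS} live on the infinite cyclic covering of a fibered $3$-manifold. One multiplies the area cocycle of the fiber by a Lipschitz function of the height, and evaluates the result on fillings of bounded norm. The weight is not invariant under deck transformations, and it does not need to be: the filling turns a local bound into a global one. We use this idea twice.

First, we replace the circle by an arbitrary base. A bounded volume cocycle of the fiber need not extend to $E$. It does extend to the pull-back of $E$ to $\wt B$, and we add up all its translates there, with weights supplied by the base.

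\begin{defn_intro}\label{summable:defn}
A real singular $q$-cocycle $c$ on the universal covering $\wt B$ is \emph{summable} if $\sum_{g\in P}|c(g\sigma)|\leq 1$ for every singular $q$-simplex $\sigma$. The sum $\sum_{g\in P} g\cdot c$ then descends to a cocycle $\overline c$ on $B$, and we set
$$
\|B\|_\sm=\sup\{\langle\overline c,[B]\rangle\, |\, c\ \textrm{summable}\}\ \leq\ \|B\|\ .
$$
\end{defn_intro}

\begin{thm_intro}\label{weighted:thm}
Every bundle satisfies $\|E\|\geq\|F\|\cdot\|B\|_\sm$.
\end{thm_intro}

Theorem~\ref{base:thm} follows, because fillings of bounded volume give summable cocycles.

Second, we replace the deck group $\Z$ by a non-amenable group, and the Lipschitz function by a bounded flow of constant divergence. This gives a bounded cocycle that detects an invariant homology class, although no invariant cocycle can do so.

\begin{thm_intro}\label{group:thm}
Let $Q$ be a finitely presented non-amenable group with generators $s_1,\ldots,s_k$. There exist a finitely presented group $N$, an action of $Q$ on $N$ by automorphisms, and a class $\alpha\in H_4(N;\Z)$ such that:
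\begin{enumerate}
\item $\alpha$ is $Q$-invariant;
\item $\alpha=\sum_{i=1}^k(s_i\cdot\alpha_i-\alpha_i)$ for some $\alpha_i\in H_4(N;\Z)$;
\item $\|\alpha\|_1>0$.
\end{enumerate}
\end{thm_intro}

The class $\alpha$ will be the fundamental class of the fiber in Theorem~\ref{amenable:thm}~(2).

Several other ingredients are borrowed. Bounded classes with $\ell^1$ coefficients on hyperbolic groups are due to Mineyev~\cite{Mineyev} (see also~\cite{MMS}), and our sums over the vertices of a tree follow~\cite{BBFIPP}. Bounded flows as witnesses of non-amenability come from Block and Weinberger~\cite{BW}, and we obtain finitely generated kernels by the method of Rips~\cite{Rips}. The relation behind the $3$-dimensional fibers is the one used in the mitotic groups of Baumslag, Dyer and Heller~\cite{BDH}.

\subsection*{At a glance: the cocycle that detects $\alpha$}
For the reader's convenience we collect the objects used in the proof of Theorem~\ref{group:thm}.
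\begin{itemize}
\item $f_1,\ldots,f_k$ are bounded functions on $Q$ with $\sum_i(f_i(us_i)-f_i(u))=1$, and $f_0=1$ (Lemma~\ref{flow:lemma}).
\item $X$ is a finite aspherical complex whose fundamental group $G$ is hyperbolic and maps onto $Q$ with finitely generated kernel $R$. The associated covering $\wh X$ contains surfaces $u\Sigma_i$, where $u\in Q$.
\item $\omega$ is a bounded cellular cocycle on $\wh X$ that equals $f_i(u)$ times a fixed area cochain on $u\Sigma_i$.
\item $\wh\omega$ is obtained by evaluating the translates of $\omega$ on Mineyev's fillings. It takes values in $\ell^\infty(Q)$.
\item $S$ is a surface group, and $\wh\varepsilon$ is an extension of its area cocycle to $Q*S$ with values in $\ell^1(Q)$.
\item $N$ is the quotient of $G*S$ in which $R$ commutes with $S$. The class $\alpha=[\Sigma_0]\times[S]$ is detected by $\wh\omega\cup\wh\varepsilon$.
\end{itemize}

\subsection*{Open questions}
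In our counterexamples neither the fiber nor the base is aspherical. We do not settle the following.

\begin{quest_intro}
Does~\eqref{main:eq} hold if $F$ and $B$ are aspherical?
\end{quest_intro}

By Theorem~\ref{weighted:thm}, a positive answer to the next question would suffice.

\begin{quest_intro}
Is $\|B\|_\sm=\|B\|$ for every aspherical manifold $B$?
\end{quest_intro}

\subsection*{Plan of the paper}
Section~\ref{prelim:sec} recalls the facts we need about simplicial volume. Section~\ref{lower:sec} contains all the lower bounds: Theorems~\ref{weighted:thm} and~\ref{base:thm}, and the first parts of Theorems~\ref{dim:thm} and~\ref{amenable:thm}. In Section~\ref{vanishing:sec} we explain how to choose the base of a counterexample, and we treat $3$-dimensional fibers. In Section~\ref{flow:sec} we prove Theorem~\ref{group:thm} and complete the proofs of Theorems~\ref{dim:thm} and~\ref{amenable:thm}.

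\section{Preliminaries on simplicial volume}\label{prelim:sec}

\subsection{The $\ell^1$-seminorm}
Coefficients are real unless otherwise stated. The following facts hold for connected CW complexes and for groups; see~\cite{Gromov} or~\cite{Frigerio}.

\emph{Duality.} Every cocycle $\phi$ satisfies $|\langle\phi,\beta\rangle|\leq\|\phi\|_\infty\|\beta\|_1$. For every class $\beta$ there is a cocycle $\phi$ with $\|\phi\|_\infty\leq 1$ and $\langle\phi,\beta\rangle=\|\beta\|_1$.

\emph{The mapping theorem.} Maps do not increase $\|\cdot\|_1$. A map that induces an epimorphism with amenable kernel on fundamental groups preserves $\|\cdot\|_1$. In particular, the seminorm of a class may be computed in the homology of the fundamental group.

\emph{Products.} Classes $\beta,\beta'$ of degrees $m,n$ satisfy
$$\|\beta\|_1\|\beta'\|_1\leq\|\beta\times\beta'\|_1\leq\binom{m+n}{m}\|\beta\|_1\|\beta'\|_1\ .$$
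Classes of degree one have seminorm zero.

A hyperbolic $n$-manifold $M$ satisfies $\|M\|=\vol(M)/v_n$, where $v_n$ is the supremum of the volumes of geodesic simplices in $\HH^n$. By geometrization and~\cite{Gromov,Soma}, the simplicial volume of a $3$-manifold is $\sum_i\vol(M_i)/v_3$, where the $M_i$ are the hyperbolic pieces of its prime summands.

We will also use that in any fiber bundle $F\to Y\to T$ the kernel of $\pi_1(F)\to\pi_1(Y)$ is abelian, since it is a quotient of $\pi_2(T)$.

\subsection{Bounded fillings}
For a group $G$ we denote by $C_n(G)$ the vector space with basis $G^{n+1}$, endowed with the $\ell^1$-norm and the usual boundary operator.

\begin{thm}[{Mineyev~\cite{Mineyev}}]\label{mineyev:thm}
Let $X$ be a finite aspherical complex with Gromov hyperbolic fundamental group $G$. There is a $G$-equivariant chain map $\varphi\colon C_*(G)\to C_*^{\rm cell}(\wt X)$ that preserves augmentations and is bounded for the $\ell^1$-norms in each degree $n\geq 2$.
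\end{thm}

Being a map of free resolutions, $\varphi$ induces the canonical isomorphism $H_*(G)\cong H_*(X)$. The same holds for every subgroup of $G$ and the corresponding covering of $X$.

\subsection{Integration along the fiber}
Fix a bundle. Let $\mathcal V,\mathcal V'$ be real $P$-modules with an invariant bilinear pairing $(\cdot,\cdot)\colon\mathcal V\times\mathcal V'\to\R$. We regard them as local systems on $B$ and on $E$, and we use the pairing to form real-valued cup products.

\begin{lemma}\label{fiber:lemma}
Let $c\in H^q(B;\mathcal V)$ and $\phi\in H^p(E;\mathcal V')$. Suppose that $\phi$ takes the $P$-invariant value $v'\in\mathcal V'$ on $[F]$. Then
$$
\langle\pi^*c\cup\phi,[E]\rangle=\pm\langle(c,v'),[B]\rangle\ .
$$
\end{lemma}
\begin{proof}
Let $D\subseteq B$ be a closed ball and set $B'=B\setminus\inte D$. Since $B'$ has the homotopy type of a complex of dimension less than $q$, the class $c$ comes from an element $v$ of
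$$H^q(B,B';\mathcal V)\cong H^q(D,\partial D;\mathcal V)\cong\mathcal V\ .$$
Thus $\langle(c,v'),[B]\rangle=(v,v')$. The cup product comes from $H^{p+q}(E,\pi^{-1}(B'))\cong H^{p+q}(D\times F,\partial D\times F)$. On $D\times F$ the local systems are trivial and the cup product is a cross product, so its value on the fundamental class is $\pm(v,v')$.
\end{proof}

\section{Weighted volume forms on the total space}\label{lower:sec}

\subsection{Proof of Theorem~\ref{weighted:thm}}
Let $\wh\pi\colon\wh E\to\wt B$ be the pull-back of the bundle, so that $P$ acts on $\wh E$ with quotient $E$. The inclusion of a fiber in $\wh E$ induces an epimorphism with abelian kernel on fundamental groups. By the mapping theorem and duality, there is a $p$-cocycle $\phi$ on $\wh E$ with $\|\phi\|_\infty\leq 1$ and $\langle\phi,[F]\rangle=\|F\|$. All the oriented fibers of $\wh E$ are homologous, and $P$ permutes them. Hence every translate $g\cdot\phi$ also takes the value $\|F\|$ on $[F]$.

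Let $c$ be a summable cocycle on $\wt B$, and set
$$
\Phi=\sum_{g\in P}\wh\pi^*(g\cdot c)\cup(g\cdot\phi)\ .
$$
On every simplex the absolute values of the terms add up to at most $1$. Therefore $\Phi$ is a $P$-invariant cocycle with $\|\Phi\|_\infty\leq 1$, and it descends to $E$.

The families $(g\cdot c)_{g\in P}$ and $(g\cdot\phi)_{g\in P}$ are cocycles on $B$ and on $E$ with coefficients in $\ell^1(P)$ and in $\ell^\infty(P)$, and $\Phi$ is their cup product. The second one takes on $[F]$ the constant function $\|F\|$. Lemma~\ref{fiber:lemma} now gives
$$
\|E\|\ \geq\ |\langle\Phi,[E]\rangle|\ =\ \|F\|\cdot|\langle\overline c,[B]\rangle|\ ,
$$
and we conclude by taking the supremum over $c$. \qed

\subsection{Hyperbolic bases}
If $\Delta$ is an ordered geodesic $q$-simplex in $\HH^q$, possibly with ideal vertices, let $\chi_\Delta\in L^1(\HH^q)$ be its characteristic function multiplied by the sign of its orientation. We set $\chi_\Delta=0$ if $\Delta$ is degenerate. Given $q+2$ points, the alternating sum of the functions associated to the $q+2$ faces vanishes almost everywhere. Indeed, in the Klein model this is the usual identity for affine simplices.

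\begin{prop}\label{hyp:prop}
If $B$ is real hyperbolic, then $\|B\|_\sm=\|B\|$. If $B$ is aspherical, $q\geq 2$ and $P$ is Gromov hyperbolic, then $\|B\|_\sm>0$.
\end{prop}
\begin{proof}
In the first case, let $D\subseteq\HH^q$ be a Borel fundamental domain for $P$, and let $\str(\sigma)$ be the geodesic simplex with the same vertices as $\sigma$. The formula
$$c(\sigma)=\frac1{v_q}\int_D\chi_{\str(\sigma)}$$
defines a summable cocycle, and $\overline c$ is the usual volume cocycle divided by $v_q$. So $\langle\overline c,[B]\rangle=\vol(B)/v_q=\|B\|$.

In the second case, triangulate $B$, let $\varphi$ be given by Theorem~\ref{mineyev:thm}, and let $C$ be its norm in degree $q$. An equivariant map of sets $\wt B\to P$ sends each singular $q$-simplex $\sigma$, through its vertices, to a tuple $\sigma'\in P^{q+1}$. Fix a positively oriented $q$-cell $\tau$ of $\wt B$, and let $c(\sigma)$ be the coefficient of $\tau$ in $\varphi(\sigma')/C$. This is a cocycle because $\wt B$ has no $(q+1)$-cells, and it is summable by the choice of $C$. Since $\varphi$ induces the canonical isomorphism in homology, $\langle\overline c,[B]\rangle=1/C$.
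\end{proof}

\subsection{Three-dimensional bases}

\begin{prop}\label{three:prop}
If $\dim B=3$, then $\|B\|_\sm=\|B\|$.
\end{prop}
\begin{proof}
Let $M_1,\ldots,M_r$ be the hyperbolic pieces of the prime summands of $B$. We give each $M_i$ a geodesic triangulation with some \emph{special} vertices. If $M_i$ has cusps, we take a barycentric subdivision of its Epstein--Penner decomposition~\cite{EP}, and the special vertices are the ideal ones. If $M_i$ is closed, we take a simplicial geodesic triangulation and choose one special vertex. In both cases each tetrahedron has at most one special vertex.

Let $W_i$ be the complement in $M_i$ of small open horoball or ball neighborhoods of the special vertices. Performing the connected sums away from the cusped pieces, we may regard the $W_i$ as pairwise disjoint $\pi_1$-injective submanifolds of $B$.

A \emph{chamber} is a component $W$ of the preimage in $\wt B$ of some $W_i$. It is a universal covering of $W_i$, so it is the complement of a family of open horoballs or balls in a copy $\HH_W$ of $\HH^3$. Each $g\in P$ induces an orientation-preserving isometry $\HH_W\to\HH_{gW}$. Since $\wt B$ is simply connected, every component of $\partial W$ separates it. Hence every component of $\wt B\setminus\inte W$ contains exactly one component of $\partial W$. Define a map of sets
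$$r_W\colon\wt B\to\HH_W\cup\partial\HH_W$$
as follows. It is the inclusion on $\inte W$, and it sends each component of $\wt B\setminus\inte W$ to the center of the corresponding horoball or ball. Then $r_{gW}\circ g=g\circ r_W$. For a singular $3$-simplex $\sigma$ in $\wt B$, let $\str_W(\sigma)$ be the geodesic simplex spanned by the images of its vertices under $r_W$.

We claim that $\str_W(\sigma)$ is non-degenerate for at most one $W$. Let $W\neq W'$ be chambers. Let $U$ be the component of $\wt B\setminus\inte W$ containing $W'$, and let $U'$ be the component of $\wt B\setminus\inte W'$ containing $W$. The set $\wt B\setminus U$ is connected, contains $\inte W$ and misses $W'$, so it lies in $U'$. Hence two vertices of $\sigma$ lie in $U$, or two lie in $U'$. Since $r_W$ is constant on $U$ and $r_{W'}$ is constant on $U'$, the claim follows.

For each $i$ choose a chamber $W^i$ over $W_i$ and a Borel fundamental domain $D_i\subseteq\HH_{W^i}$ for its stabilizer. Define cocycles
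$$
c_i(\sigma)=\frac1{v_3}\int_{D_i}\chi_{\str_{W^i}(\sigma)}\, ,\qquad c=\sum_{i=1}^rc_i\ .
$$
By the claim,
$$\sum_{g\in P}|c(g\sigma)|\ \leq\ \frac1{v_3}\sum_W\vol(\str_W(\sigma))\ \leq\ 1\ ,$$
so $c$ is summable. Moreover, $v_3\,\overline c_i$ is the sum of the signed volumes of the simplices $\str_W(\sigma)$, where $W$ runs over the chambers above $W_i$.

The cocycle $\overline c_i$ vanishes on simplices contained in $B\setminus\inte W_i$. So $\langle\overline c_i,[B]\rangle$ is its value on any relative fundamental cycle of $W_i$. The triangulation of $M_i$ cuts $W_i$ into tetrahedra and triangular prisms. Order the vertices, and cut each prism into three tetrahedra in the standard way. In a chamber $W$, the map $r_W$ collapses one triangular face of each prism to a special vertex. Thus one of the three tetrahedra is straightened to the original tetrahedron of $M_i$, with its orientation, and the other two degenerate. A simplex contained in $W$ degenerates in every other chamber. Therefore $\langle\overline c_i,[B]\rangle=\vol(M_i)/v_3$, and $\langle\overline c,[B]\rangle=\|B\|$.
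\end{proof}

\begin{proof}[Proof of Theorem~\ref{base:thm}]
A manifold of dimension at most $2$ is hyperbolic or has simplicial volume zero. The statement thus follows from Theorem~\ref{weighted:thm} and Propositions~\ref{hyp:prop} and~\ref{three:prop}.
\end{proof}

\subsection{Invariant volume cocycles on the fiber}
When a volume cocycle of the fiber extends to $E$, no weights are needed. The case $p=2$ of the next proposition is the argument of~\cite{HK}.

\begin{prop}\label{invariant:prop}
If $p\leq 2$, or if the monodromy group is amenable, then~\eqref{main:eq} holds.
\end{prop}
\begin{proof}
We may assume that $\|F\|>0$. It suffices to find a $p$-cocycle $\phi$ on $E$ with $\|\phi\|_\infty\leq 1$ and $|\langle\phi,[F]\rangle|=\|F\|$. Indeed, if $c$ is a cocycle on $B$ with $\|c\|_\infty\leq 1$ and $\langle c,[B]\rangle=\|B\|$, then Lemma~\ref{fiber:lemma} shows that $\pi^*c\cup\phi$ takes the value $\pm\|F\|\cdot\|B\|$ on $[E]$.

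The group $\pi_1(E)$ acts on $\pi_1(F)$ by automorphisms induced by orientation-preserving diffeomorphisms. Let $\Gamma<\Aut(\pi_1(F))$ be its image. The image of $\pi_1(F)$ is the group $I$ of inner automorphisms, and $\Gamma/I$ is the monodromy group. It is enough to construct the cocycle on $\Gamma$.

If $p\leq 2$, then $F$ is a hyperbolic surface and $\Gamma$ acts on the circle at infinity of $\pi_1(F)$, preserving the orientation. The orientation cocycle of this action has norm $1$, and it takes the value $\pm2\chi(F)=\pm\|F\|$ on $[F]$.

Suppose now that $\Gamma/I$ is amenable. The image $\beta$ of $[F]$ in $H_p(I)$ is $\Gamma$-invariant, and $\|\beta\|_1=\|F\|$ by the mapping theorem. Take an $I$-invariant cocycle on $I^{p+1}$ of norm at most $1$ with value $\|F\|$ on $\beta$. Extend it to $\Gamma^{p+1}$ by means of an $I$-equivariant retraction $\Gamma\to I$. The $\Gamma$-translates of the extension are $I$-invariant cocycles indexed by $\Gamma/I$, and they all take the value $\|F\|$ on $\beta$. Their average with respect to an invariant mean on $\Gamma/I$ is the required cocycle.
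\end{proof}

This proves Theorem~\ref{amenable:thm}~(1). Together with Theorem~\ref{base:thm}, it also proves Theorem~\ref{dim:thm}~(1).

\section{Total spaces with vanishing simplicial volume}\label{vanishing:sec}

\subsection{Choosing the base}
We will use the following standard consequence of surgery. Let $Z$ be a connected CW complex with finitely presented fundamental group. Then every map from an $n$-manifold to $Z$, with $n\geq 4$, is oriented bordant to a map that induces an isomorphism on fundamental groups. One first makes the map $\pi_1$-surjective by connected sums with copies of $S^1\times S^{n-1}$. The kernel is then normally generated by finitely many embedded circles, and these are killed by surgery.

\begin{prop}\label{pullback:prop}
Let $T$ be a connected smooth manifold, not necessarily closed, with finitely presented fundamental group. Let $Y\to T$ be a smooth fiber bundle with coherently oriented fiber $F$, and suppose that $[F]$ has seminorm zero in $H_p(Y)$. Then for every $q\geq 4$ there are a $q$-manifold $B$ with $\|B\|>0$ and a smooth map $B\to T$ such that the pull-back $E$ of $Y$ satisfies $\|E\|=0$.
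\end{prop}
\begin{proof}
Let $B_0$ be a hyperbolic $q$-manifold. The inclusion of $B_0\times\{{\rm pt}\}$ in $B_0\times T$ is oriented bordant to a smooth map $B\to B_0\times T$ that induces an isomorphism on fundamental groups. Its first component has degree one, so $\|B\|\geq\|B_0\|>0$.

Let $E\to B$ be the pull-back of $B_0\times Y\to B_0\times T$, and let $h\colon E\to B_0\times Y$ be the natural map. Pulling back over the whole bordism, we see that $h_*[E]=[B_0]\times[F]$. This class has seminorm zero.

Compare the homotopy sequences of the two bundles. They show that $h$ is surjective on fundamental groups, and that its kernel is the image of $\ker(\pi_1(F)\to\pi_1(Y))$, which is abelian. By the mapping theorem, $\|E\|=\|h_*[E]\|_1=0$.
\end{proof}

\subsection{Sliding a handle}
Let $M$ be a $3$-manifold. We attach a handle to $M$, keep one of its feet fixed, and let the other one range over $M$.

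\begin{prop}\label{slide:prop}
Let $F=M\#(S^1\times S^2)$. There is a bundle $Y\to T$ as in Proposition~\ref{pullback:prop} with fiber $F$.
\end{prop}
\begin{proof}
Fix a Riemannian metric on $M$, a point $x_0\in M$, and $\delta>0$ such that $4\delta$ is smaller than the injectivity radius. Set
$$T=\{y\in M\, |\, d(y,x_0)>3\delta\}\, ,\qquad A=\pi_1(M)=\pi_1(T)\ .$$
The projection $M\times T\to T$ has the disjoint sections $e_0(y)=(x_0,y)$ and $e_1(y)=(y,y)$. Since $M$ is parallelizable, their fiberwise $\delta$-neighborhoods are trivial ball bundles. Remove their interiors, and join the two boundary components by a copy of $S^2\times[0,1]\times T$, compatibly with the orientations. The result is a smooth bundle $Y\to T$ with coherently oriented fiber $F$.

Let $Y'$ be obtained from $M\times T$ by attaching $[0,1]\times T$ along $e_0$ and $e_1$. Collapsing the $2$-spheres gives a map $Y\to Y'$. It induces an isomorphism on fundamental groups by van Kampen's theorem, and it sends $[F]$ to $[M\times\{{\rm pt}\}]$. Let $\Lambda=\pi_1(Y')$, let $j\colon A\times A\to\Lambda$ be induced by the inclusion of $M\times T$, and let $m\in H_3(A)$ be the image of $[M]$. By the mapping theorem, it suffices to show that $\|j_*(m\times1)\|_1=0$.

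The sections $e_0$ and $e_1$ are homotopic in $Y'$. So the homomorphisms $a\mapsto j(1,a)$ and $a\mapsto j(a,a)$ are conjugate, and they induce the same map in homology. By the K\"unneth formula, the diagonal sends $m$ to $m\times1+1\times m+w$, where
$$w\in\big(H_1(A)\otimes H_2(A)\big)\oplus\big(H_2(A)\otimes H_1(A)\big)\ .$$
Hence $j_*(m\times1)=-j_*(w)$. Every summand of $w$ has a factor of degree one, so $\|w\|_1=0$.
\end{proof}

Since $F$ maps onto $M$ with degree one, $\|F\|>0$ whenever $\|M\|>0$. Propositions~\ref{pullback:prop} and~\ref{slide:prop} thus prove Theorem~\ref{dim:thm}~(2) for $p=3$.

For $p\geq 5$, take such a bundle and a hyperbolic manifold $M'$ of dimension $p-3$. The bundle $E\times M'\to B$ has fiber $F\times M'$, and the product inequalities give $\|F\times M'\|>0$ and $\|E\times M'\|=0$. The remaining case $p=4$ is treated in the next section.

\section{A combinatorial volume form weighted by a flow}\label{flow:sec}
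Throughout this section, $Q$ is a finitely presented non-amenable group with generators $s_1,\ldots,s_k$.

\subsection{Heuristic}
We will build a space with a free action of $Q$ that contains surfaces $\Sigma_0,\ldots,\Sigma_k$, subject to the homological relations
\begin{equation}\label{relations:eq}
s_j[\Sigma_0]=[\Sigma_0]\quad(1\leq j\leq k)\, ,\qquad[\Sigma_0]=\sum_{i=1}^k\big(s_i[\Sigma_i]-[\Sigma_i]\big)\ .
\end{equation}
Every invariant cocycle vanishes on $\Sigma_0$. However, we are free to give the area form a different weight on each translate of each surface. The result extends to a cocycle if the weights satisfy the relations dual to~\eqref{relations:eq}. Non-amenability provides bounded weights that are equal to $1$ on the translates of $\Sigma_0$, and Mineyev's filling then gives a bounded class. The rest of the work is needed to make the group finitely presented.

\subsection{The weights}
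\begin{lemma}[cf.~\cite{BW}]\label{flow:lemma}
There are $f_1,\ldots,f_k\in\ell^\infty(Q)$ such that
$$\sum_{i=1}^k\big(f_i(us_i)-f_i(u)\big)=1\qquad\textrm{for every}\ u\in Q\ .$$
\end{lemma}
\begin{proof}
Define $\nabla\colon\R[Q]\to\ell^1(Q)^k$ by $\nabla h=(hs_i-h)_i$. Since $Q$ does not satisfy Reiter's condition, there is $C>0$ such that $\|h\|_1\leq C\|\nabla h\|_1$ for all $h$. So $\nabla h\mapsto\sum_uh(u)$ is a well-defined bounded functional on the image of $\nabla$. By the Hahn--Banach theorem it extends to an element $(f_i)\in\ell^\infty(Q)^k$. Evaluating on $\nabla u$, for $u\in Q$, gives the formula.
\end{proof}

We also set $f_0=1$.

\subsection{The weighted area form}
Let $\Sigma_0,\ldots,\Sigma_k$ be surfaces of genus $2$. Let $V_0,\ldots,V_k$ be compact connected oriented hyperbolic $3$-manifolds with totally geodesic boundary, such that $\partial V_0$ consists of $2k+1$ surfaces of genus $2$ and each other $\partial V_j$ consists of two. Such manifolds exist by Myers' theorem on simple knots~\cite{Myers}, together with Thurston's hyperbolization and Dehn filling theorems.

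Take copies $u\Sigma_i$ and $uV_j$ for all $u\in Q$. Glue the boundary components of the $uV_j$ to the surfaces by homeomorphisms, equivariantly for the left action of $Q$, so that as oriented cycles
\begin{equation}\label{boundary:eq}
\begin{aligned}
\partial(uV_j)&=us_j\Sigma_0-u\Sigma_0\qquad(1\leq j\leq k)\ ,\\
\partial(uV_0)&=\sum_{i=1}^k(us_i\Sigma_i-u\Sigma_i)-u\Sigma_0\ .
\end{aligned}
\end{equation}
We triangulate the $\Sigma_i$, and we extend the induced triangulations of the $\partial V_j$ over the $V_j$. The resulting complex $\wh X_0$ is connected, and $Q$ acts freely on it with finite quotient $X_0$. The relations~\eqref{relations:eq} hold in $H_2(\wh X_0;\Z)$.

The complex $X_0$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical. Its vertex groups are hyperbolic and its edge groups are quasiconvex in them. The boundary subgroups of each $\pi_1(V_j)$ form a malnormal family, so the action on the Bass--Serre tree is acylindrical. By the combination theorem~\cite{BF,Kapovich}, the torsion-free group $G_0=\pi_1(X_0)$ is hyperbolic. Let $\theta_0\colon G_0\to Q$ be the epimorphism associated to $\wh X_0$.

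\begin{lemma}\label{omega:lemma}
There is a bounded cellular $2$-cocycle $\omega$ on $\wh X_0$ such that $\omega(u\Sigma_i)=f_i(u)$ for all $u\in Q$ and $0\leq i\leq k$.
\end{lemma}
\begin{proof}
Fix on each $\Sigma_i$ a cellular $2$-cochain $\omega_i$ with $\omega_i(\Sigma_i)=1$, and let $\omega=f_i(u)\,\omega_i$ on $u\Sigma_i$. By~\eqref{boundary:eq} and Lemma~\ref{flow:lemma}, this cochain vanishes on each cycle $\partial(uV_j)$.

We have $H^3(V_j,\partial V_j)\cong\R$. So a $2$-cochain on $\partial V_j$ that vanishes on the cycle $\partial V_j$ extends to a cocycle on $V_j$. For each $j$, choose such extensions by a linear operator, and use this operator on all the $uV_j$. There are finitely many operators and they act on finite-dimensional spaces, so the extension is bounded.
\end{proof}

\subsection{A finitely generated kernel}
We now apply the construction of Rips~\cite{Rips} relative to $G_0$. Let $\mathcal A$ be a finite symmetric generating set of $G_0$. Let $\mathcal B$ be a finite set that normally generates $\ker\theta_0$; it exists because $Q$ is finitely presented. We may assume that $1\notin\mathcal A\cup\mathcal B$. Let $G$ be the quotient of $G_0*\langle x\rangle*\langle y\rangle$ by the relations
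$$
gxg^{-1}=w_{g,x}\, ,\quad gyg^{-1}=w_{g,y}\quad(g\in\mathcal A)\, ,\qquad b=w_b\quad(b\in\mathcal B)\ .
$$
Each right-hand side is a word $xy^{m+1}xy^{m+2}\cdots xy^{m+n}$ with $m\geq1$, and we use disjoint ranges of exponents for different relations. Let $X$ be obtained from $X_0\vee S^1\vee S^1$ by attaching one $2$-cell for each relation.

No relator is a proper power. Each exponent $e\geq2$ occurs in only one syllable of one relator, so the syllable length of pieces is bounded independently of $n$. Hence, for large $n$, the relators satisfy the condition $C'(1/12)$ over the free product~\cite[Chapter V.9]{LS}. For such quotients of a free product of torsion-free hyperbolic groups, the group $G$ is hyperbolic~\cite{Pankratev} and the complex $X$ is aspherical~\cite{BP}.

The subgroup $R=\langle x,y\rangle$ is normal in $G$, and $G/R\cong Q$. The quotient map $\theta\colon G\to Q$ extends $\theta_0$. The associated covering $\wh X$ of $X$ is a classifying space for $R$, and it is obtained from $\wh X_0$ by adding cells of dimension $1$ and $2$. So $\omega$, extended by zero, is a bounded cocycle on $\wh X$.

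Let $a_i\in H_2(R;\Z)$ be the class of $\Sigma_i$. The action of $Q$ on $H_2(R;\Z)$ by deck transformations is the one induced by conjugation in $G$, and~\eqref{relations:eq} reads
\begin{equation}\label{a:eq}
s_j\cdot a_0=a_0\quad(1\leq j\leq k)\, ,\qquad a_0=\sum_{i=1}^k(s_i\cdot a_i-a_i)\ .
\end{equation}

Let $\overline\varphi\colon C_*(G)\to C_*^{\rm cell}(\wh X)$ be the composition of the map of Theorem~\ref{mineyev:thm} with the projection $\wt X\to\wh X$. We define
$$
\wh\omega\colon G^3\to\ell^\infty(Q)\, ,\qquad\wh\omega(g_0,g_1,g_2)(u)=\omega\big(u^{-1}\cdot\overline\varphi(g_0,g_1,g_2)\big)\ .
$$
This is a $G$-equivariant cocycle. It is bounded, because $\omega$ is bounded and so is $\overline\varphi$ in degree $2$. Its coordinate at $u=1$ restricts to an invariant cocycle $\omega_R$ on $R^3$, which represents the class of $\omega$ in $H^2(\wh X)=H^2(R)$. Hence
\begin{equation}\label{value:eq}
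\langle\omega_R,a_0\rangle=f_0(1)=1\ .
\end{equation}

\subsection{Proof of Theorem~\ref{group:thm}}
Let $S$ be the fundamental group of a surface of genus $2$, with fundamental class $[S]\in H_2(S;\Z)$. Let $N$ be the quotient of $G*S$ by the relations stating that $x$ and $y$ commute with the elements of a finite generating set of $S$. Then $N$ is finitely presented, and there is a natural homomorphism $R\times S\to N$. For $a\in H_2(R;\Z)$, let $\iota(a)\in H_4(N;\Z)$ be the image of $a\times[S]$. We set
$$\alpha=\iota(a_0)\, ,\qquad\alpha_i=\iota(a_i)\ .$$

For $g\in G$, define $\psi_g\colon N\to N$ to be the identity on $G$ and to send $z\in S$ to $g^{-1}zg$. This respects the relations because $R$ is normal in $G$. We have $\psi_g\circ\psi_{g'}=\psi_{gg'}$, and $\psi_g$ is the identity for $g\in R$. So we obtain an action of $Q$ on $N$. For $r\in R$ and $z\in S$,
$$
\psi_g(rz)=g^{-1}\big((grg^{-1})\,z\big)g\ .
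$$
Inner automorphisms act trivially in homology, so $\iota$ is $Q$-equivariant. Items (1) and (2) now follow from~\eqref{a:eq}.

To prove (3), we first construct a cocycle on $L=Q*S$ with values in $\ell^1(Q)$. Let $\varepsilon$ be a bounded alternating invariant $2$-cocycle on $S$ with $\langle\varepsilon,[S]\rangle\neq0$, for example the area cocycle. By left translation, $\varepsilon$ is defined on triples in every coset $C\in L/S$. The retraction $L\to Q$ maps $C$ to a single element $u_C$.

In the Bass--Serre tree of $L$, the edges are the elements of $L$, and the edges at the vertex $C$ are the elements of $C$. For $\ell\in L$, let $r_C(\ell)\in C$ be the edge at $C$ that points towards $\ell$, so that $r_C(\ell)=\ell$ if $\ell\in C$. We set
$$
\wh\varepsilon(\ell_0,\ell_1,\ell_2)=\sum_{C\in L/S}\varepsilon\big(r_C(\ell_0),r_C(\ell_1),r_C(\ell_2)\big)\,\delta_{u_C}\ \in\ \ell^1(Q)\ .
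$$
Three edges of a tree lie in three different directions at no more than one vertex. So at most one term is non-zero, and $\wh\varepsilon$ is a bounded $L$-equivariant cocycle. On $S^3$ it equals $\varepsilon\,\delta_1$.

Killing $S$ gives a homomorphism $N\to G$, and killing $R$ gives a homomorphism $N\to L$. They induce the same map $N\to Q$. We pull back $\wh\omega$ and $\wh\varepsilon$ to $N$, and we set
$$
\Psi(n_0,\ldots,n_4)=\sum_{u\in Q}\wh\omega(n_0,n_1,n_2)(u)\cdot\wh\varepsilon(n_2,n_3,n_4)(u)\ .
$$
This is the cup product for the pairing of $\ell^\infty(Q)$ with $\ell^1(Q)$, so it is a bounded $N$-invariant cocycle. Its pull-back to $R\times S$ is the cross product $\omega_R\times\varepsilon$. By~\eqref{value:eq},
$$\langle\Psi,\alpha\rangle=\langle\varepsilon,[S]\rangle\neq0\ ,$$
and hence $\|\alpha\|_1>0$. \qed

\subsection{The fiber}
It remains to realize the automorphisms of $N$ by diffeomorphisms. We use the following case of Kreck's stable classification.

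\begin{thm}[{\cite[Theorem 2]{Kreck}}]\label{kreck:thm}
Let $N$ be a finitely presented group. Let $F_0,F_1$ be $4$-manifolds with the same Euler characteristic, each having a connected summand $\mathbb{CP}^2$. Let $\kappa_i\colon F_i\to BN$ be maps that induce isomorphisms on fundamental groups and define the same element of $\Omega_4^{SO}(BN)$. Then for some $r$ there is an orientation-preserving diffeomorphism
$$F_0\#\,r(S^2\times S^2)\longrightarrow F_1\#\,r(S^2\times S^2)$$
that commutes up to homotopy with the maps to $BN$.
\end{thm}

Here the summand $\mathbb{CP}^2$ ensures that the normal $1$-type is $BSO\times BN$. Recall also that the signature and the image of the fundamental class give an isomorphism $\Omega_4^{SO}(BN)\cong\Z\oplus H_4(N;\Z)$.

\begin{proof}[Proof of Theorem~\ref{amenable:thm}~(2)]
Let $N$ and $\alpha$ be given by Theorem~\ref{group:thm}, and let $\psi_i$ be the automorphism of $N$ defined by $s_i$. Represent $\alpha$ by a map $\kappa\colon F_0\to BN$ from a $4$-manifold. After surgery and a connected sum, we may assume that $\kappa$ induces an isomorphism on fundamental groups and that $F_0$ has a summand $\mathbb{CP}^2$.

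Since $\alpha$ is invariant, the maps $\kappa$ and $B\psi_i\circ\kappa$ define the same element of $\Omega_4^{SO}(BN)$. We apply Theorem~\ref{kreck:thm} for each $i$. We may use the same $r$ for all $i$, because an orientation-preserving diffeomorphism can be isotoped to fix a ball and then extended over further summands. Thus $F=F_0\#\,r(S^2\times S^2)$ has orientation-preserving diffeomorphisms $h_1,\ldots,h_k$ that induce the outer classes of $\psi_1,\ldots,\psi_k$. By the mapping theorem,
$$\|F\|=\|\alpha\|_1>0\ .$$

Let $T$ be a planar domain with free fundamental group of rank $k$, and let $Y\to T$ be the flat bundle with fiber $F$ and holonomies $h_1,\ldots,h_k$. The homomorphism $N\to\pi_1(Y)$ is conjugate to its composition with each $\psi_i$. In homology it therefore kills each $s_i\cdot\alpha_i-\alpha_i$, and so it kills $\alpha$. By the mapping theorem, $[F]$ has seminorm zero in $H_4(Y)$.

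Proposition~\ref{pullback:prop} now gives, for every $q\geq4$, a bundle with fiber $F$ such that $\dim B=q$, $\|B\|>0$ and $\|E\|=0$. The map $B\to T$ constructed there is surjective on fundamental groups. So the monodromy group is the image of $Q$ in $\Out(N)$.
\end{proof}

Taking $Q$ to be free of rank two, we obtain the case $p=4$ of Theorem~\ref{dim:thm}~(2). This completes the proof of Theorem~\ref{dim:thm}.

\end{document}
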